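\documentclass[3p,12pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Discriminants and invariant algebraic curves of Li\'{e}nard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of M.~V. Demina states that a Li\'{e}nard dynamical system $x_t=y$,
$y_t=-f(x)y-g(x)$ with $\deg f<\deg g<2\deg f+1$ has no more than two
irreducible invariant algebraic curves, and hence no rational first integral.
A short elementary proof of this theorem is given. The logarithmic derivative
of the discriminant of an invariant curve is computed, and the theorem is
obtained by comparing degrees of polynomials in one variable. The proof uses
neither series expansions nor changes of variables.
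\end{abstract}

\begin{keyword}
invariant algebraic curves, cofactors, discriminants, Li\'{e}nard systems
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{S:Intro}

Darboux first integrals and integrating factors of a planar polynomial system
are built from its invariant algebraic curves and exponential invariants
\cite{Singer}. It is therefore useful to know how many irreducible invariant
curves a system can have. The usual obstacle is that no bound on their degrees
is available in advance.

For Li\'{e}nard systems $x_t=y$, $y_t=-f(x)y-g(x)$ the answer depends on the
degrees of $f$ and $g$. If $\deg g\leq\deg f$, invariant curves occur only in
trivial cases, by a theorem of K.~Odani \cite{Odani}. H.~\.{Z}o{\l}\c{a}dek
\cite{Zoladek} studied their existence for other degrees. For
$\deg f<\deg g<2\deg f+1$, M.~V. Demina \cite[Theorem 3.3]{Demina1} proved that
there are at most two irreducible invariant curves, and that if there are two,
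then one of them is the graph of a polynomial of degree $\deg f+1$. She later
used this result in a study of Liouvillian integrability
\cite[Theorem 4.2]{Demina2}.

The only proof known to us is the original one. It classifies the Puiseux series
solving $yy'+fy+g=0$ by means of dominant balances and Fuchs indices, and
factors each invariant curve into such series. The curves fall into two classes.
Uniqueness in one class comes from B\'{e}zout's theorem. The other class requires
a recursively constructed change of variables, a second classification of
Puiseux series with the roles of the variables exchanged, and a separate
uniqueness argument.

Here all these steps are replaced by one formula. If
$F=a_0(x)+a_1(x)y+\ldots+y^N$ is an invariant curve without repeated factors and
$D(x)$ is its discriminant, then
\[
\frac{D'}{D}=\frac{2ga_2}{a_0}.
\]
The formula does not require $F$ to be irreducible. We apply it to the product
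of two curves from the same class, and a comparison of degrees gives a
contradiction.

Two ingredients are known. Expanding an invariant curve in powers of $y$, as in
Lemma~\ref{L:coeff}, is standard for Li\'{e}nard systems; see
\cite{Odani, Cheze, Gine}. Relation \eqref{Difference} for the difference of two
solutions is used, together with a degree count, to bound the number of rational
solutions of Abel equations; see L.~A. Calder\'{o}n \cite[Section 2.2]{Calderon},
who extends work of J.~L. Bravo, L.~A. Calder\'{o}n, M.~Fern\'{a}ndez, and
I.~Ojeda \cite{Bravo}. In our setting such solutions correspond to curves of
degree one in $y$. The step added here is to sum that relation over all pairs of
branches, which makes it applicable to curves of any degree.

The discriminant is computed in Section~\ref{S:Disc}, and the theorem is deduced
in Section~\ref{S:Lienard}. These two sections contain the whole proof.
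Section~\ref{S:Examples} shows that the theorem is sharp. The Appendix, on which
the proof does not depend, recovers the series description of the curves and
their cofactors given in \cite{Demina1}.

\section{The discriminant of an invariant algebraic curve}\label{S:Disc}

Consider the system
\begin{equation}\label{Lienard}
x_t=y,\qquad y_t=-f(x)y-g(x),
\end{equation}
where $f,g\in\mathbb{C}[x]$ are non-zero polynomials of degrees $m$ and $n$. A
polynomial $F\in\mathbb{C}[x,y]\setminus\mathbb{C}$, taken up to a constant
factor, is an \textit{invariant algebraic curve} with \textit{cofactor}
$\lambda\in\mathbb{C}[x,y]$ if
\begin{equation}\label{Invariant}
\mathcal{X}F:=yF_x-(fy+g)F_y=\lambda F.
\end{equation}
A product of invariant curves is invariant, and its cofactor is the sum of their
cofactors.

A prime denotes $d/dx$. For rational functions of $x$ we put
$\deg(u/v)=\deg u-\deg v$ and $\deg0=-\infty$. Thus, for a non-zero polynomial
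$u$, \textit{the function $u'/u$ either is zero or has degree $-1$}.

\begin{lemma}\label{L:coeff}
Let $F=\sum_{j=0}^Na_j(x)y^j$, $a_N\not\equiv0$, be an invariant algebraic curve
of system \eqref{Lienard}. Then $\lambda\in\mathbb{C}[x]$, $a_N$ is a constant,
$a_0\not\equiv0$, and
\begin{equation}\label{Recurrence}
a_{j-1}'=(\lambda+jf)a_j+(j+1)ga_{j+1},\qquad j\geq0,
\end{equation}
where $a_j=0$ for $j<0$ and for $j>N$.
\end{lemma}

\begin{proof}
The degree of $\mathcal{X}F$ in $y$ is at most $N+1$. Hence
$\lambda=\lambda_1(x)y+\lambda_0(x)$ and $a_N'=\lambda_1a_N$. Since
$\deg a_N'<\deg a_N$, we get $\lambda_1=a_N'=0$. The coefficient of $y^j$ in
\eqref{Invariant} now gives \eqref{Recurrence}. If $a_0$ were zero, then
\eqref{Recurrence} with $j=0,1,\ldots$ would make every $a_j$ zero.
\end{proof}

In particular, $N\geq1$. From now on we take $a_N=1$. Let $D(x)$ be the
discriminant of $F$ with respect to $y$, with $D=1$ when $N=1$. If $F$ has no
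repeated factors, then $D$ is a non-zero polynomial.

\begin{lemma}\label{L:disc}
For an invariant algebraic curve of system \eqref{Lienard} without repeated
factors,
\begin{equation}\label{Key}
\frac{D'}{D}=\frac{2ga_2}{a_0}=\frac{a_0'}{a_0}+\frac{\lambda(\lambda+f)}{g}.
\end{equation}
\end{lemma}

\begin{proof}
These are identities between rational functions, so we may work on a small disc
in the $x$-plane where $a_0D$ has no zeros. There the roots
$y_1(x),\ldots,y_N(x)$ of $F$ are distinct, non-zero, and holomorphic. Along
$y=y_i(x)$ we have $F=0$, $F_x=-y_i'F_y$, and $F_y\neq0$, so \eqref{Invariant}
becomes $y_i'=-f-g/y_i$. Subtracting two of these equations, we obtain
\begin{equation}\label{Difference}
\frac{(y_i-y_j)'}{y_i-y_j}=\frac{g}{y_iy_j},\qquad i\neq j.
\end{equation}
Since $D=\prod_{i<j}(y_i-y_j)^2$ and $F=a_0\prod_i(1-y/y_i)$, it follows that
\[
\frac{D'}{D}=2g\sum_{i<j}\frac{1}{y_iy_j}=\frac{2ga_2}{a_0}.
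\]
For $j=0$ and $j=1$, relation \eqref{Recurrence} reads $a_1=-\lambda a_0/g$ and
$2ga_2=a_0'-(\lambda+f)a_1$. Together these give the second equality.
\end{proof}

\section{The number of invariant algebraic curves for Li\'{e}nard systems}
\label{S:Lienard}

We now suppose that $m<n<2m+1$ and compare degrees in \eqref{Key}.

\begin{lemma}\label{L:type}
Let $F$ be an invariant algebraic curve of system \eqref{Lienard} without
repeated factors. There is a unique number $k$ with $\deg(\lambda+kf)<m$, and it
equals $0$ or $1$. If $k=0$, then $F=y+a_0(x)$ with $\deg a_0=m+1$.
\end{lemma}

\begin{proof}
By \eqref{Key}, the function $\lambda(\lambda+f)/g=D'/D-a_0'/a_0$ has negative
degree. Hence
\[
\deg\lambda+\deg(\lambda+f)<n\leq2m,
\]
and one of $\lambda$, $\lambda+f$ has degree less than $m$. The number $k$ is
unique because $\deg f=m$.

Let $k=0$. We show by descending induction that
\begin{equation}\label{Degrees}
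\deg a_j=(N-j)(m+1),\qquad 0\leq j\leq N.
\end{equation}
This is true for $j=N$. Suppose it is true for the indices $j,\ldots,N$, where
$j\geq1$. In \eqref{Recurrence} the term $(\lambda+jf)a_j$ has degree
$\deg a_j+m$. The term $(j+1)ga_{j+1}$ either is zero or has the smaller degree
$\deg a_j+n-m-1$. Therefore $\deg a_{j-1}=\deg a_j+m+1$, as required.

If $N\geq2$, then by \eqref{Degrees} the function $D'/D=2ga_2/a_0$ is non-zero
and has degree $n-2(m+1)\leq-2$. This is impossible for a polynomial $D$. Thus
$N=1$ and $\deg a_0=m+1$.
\end{proof}

We call $k$ the \textit{class} of the curve.

\begin{theorem}[Demina \cite{Demina1}]\label{T:main}
System \eqref{Lienard} with $\deg f<\deg g<2\deg f+1$ has at most two distinct
irreducible invariant algebraic curves. If it has two, then one is of class $1$,
and the other is of class $0$ and has the form $y-u(x)$, where $u$ is a
polynomial of degree $\deg f+1$.
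\end{theorem}

\begin{proof}
Suppose that two distinct irreducible invariant curves have the same class $k$.
Their product is invariant, has no repeated factors, and has degree at least $2$
in $y$. Its class is $2k$, because cofactors add. Lemma~\ref{L:type} excludes
both $2k=2$ and $2k=0$. So each of the two classes contains at most one
irreducible curve, and the same lemma gives the form of a curve of class $0$.
\end{proof}

\textit{Consequence.} Under the hypotheses of Theorem~\ref{T:main}, system
\eqref{Lienard} has no rational first integral.

The deduction is the classical one. Let $A/B$ be a non-constant first integral
with coprime $A,B\in\mathbb{C}[x,y]$. From $B\,\mathcal{X}A=A\,\mathcal{X}B$ we
get $\mathcal{X}A=\lambda A$ and $\mathcal{X}B=\lambda B$ for a polynomial
$\lambda$. So the pairwise coprime polynomials $A-cB$, $c\in\mathbb{C}$, satisfy
\eqref{Invariant}, and at most one of them is constant. If $A-cB=G^rH$ with $G$
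irreducible, $r\geq1$, and $G\nmid H$, then
$rH\,\mathcal{X}G=G(\lambda H-\mathcal{X}H)$, whence $G$ divides $\mathcal{X}G$.
This produces infinitely many irreducible invariant curves, contrary to the
theorem.

\section{Examples}\label{S:Examples}

The following examples are included for completeness, with no claim of novelty;
see \cite{Demina2} for a systematic study of integrable families. To check them,
observe that $y-u(x)$ is invariant exactly when $uu'+fu+g=0$, and that its
cofactor is then $g/u$.

Two curves occur for every pair of degrees with $m<n<2m+1$. Put $r=n-m$ and
\[
f=-(m+1)x^m-(n+1)x^{r-1},\qquad g=(m+1)(x^n+x^{2r-1}).
\]
The curve $y-x^{m+1}-x^r$ has cofactor $(m+1)x^{r-1}$ and is of class $0$. The
curve $y-x^r$ has cofactor $(m+1)(x^m+x^{r-1})$ and is of class $1$.

The theorem fails for $n=2m+1$. Indeed, let $v=x^{m+1}$, $f=3v'$, and $g=2vv'$.
The curves $y+v$ and $y+2v$ have cofactors $-2v'$ and $-v'$, so
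$(y+2v)^2/(y+v)$ is a rational first integral.

\section{Conclusion}

Demina's bound follows from identity \eqref{Key} and the fact that a non-zero
logarithmic derivative of a polynomial has degree $-1$. The identity holds for
all non-zero $f$ and $g$. The restriction on their degrees enters only in
Lemma~\ref{L:type}, and only through the inequality $\deg g\leq2\deg f$.

\section{Appendix}

The proof in \cite{Demina1} passes through a description of invariant curves by
series at infinity (Theorems 3.1 and 3.2 of that article). We have not needed
this description, but it too follows quickly from \eqref{Difference}. It also
shows that our class $k$ is the number denoted by $k$ in \cite{Demina1}.

Let $\mathbb{K}$ be the field of formal Puiseux series in decreasing powers of
$x$. By the Newton--Puiseux theorem it is algebraically closed \cite{Walker}.
The degree of a series is its largest exponent. Write $f_0$ and $g_0$ for the
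leading coefficients of $f$ and $g$.

\begin{theorem}[Demina \cite{Demina1}]\label{T:series}
Let $m<n<2m+1$.
\begin{enumerate}
\item Every solution $y\in\mathbb{K}$ of $yy'+fy+g=0$ has only integer
exponents, and its leading term is
\[
(I):\ -\frac{f_0}{m+1}x^{m+1}\qquad\text{or}\qquad
(II):\ -\frac{g_0}{f_0}x^{n-m}.
\]
There is at most one solution of type $(II)$. All solutions of type $(I)$ have
the same terms with positive exponents, and each is determined by its constant
term.

\item Let $q(x)$ and $p(x)$ be the sums of the terms with positive exponents in
solutions of types $(I)$ and $(II)$. If a type does not occur, take any
polynomial with the indicated leading term. An irreducible invariant curve of
class $k$ equals $F=\prod_{j=1}^N(y-y_j)$, where the $y_j$ are distinct
solutions, $N-k$ of type $(I)$ and $k$ of type $(II)$. Moreover,
\begin{equation}\label{Cofactor}
\lambda=-Nf-(N-k)q'-kp',\qquad \deg_xF(x,z+q(x))=k(m+1).
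\end{equation}
If $k=0$, then $F=y-q(x)-z_0$ with $z_0\in\mathbb{C}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A solution is non-zero and satisfies $y'+f+g/y=0$. If $\deg y>n-m$, then
$\deg(g/y)<m$, so $y'$ has leading term $-f_0x^m$ and $y$ is of type $(I)$.
Otherwise $\deg y'<m$, so $g/y$ has leading term $-f_0x^m$ and $y$ is of type
$(II)$.

The difference $w$ of two distinct solutions satisfies \eqref{Difference}, whose
left-hand side is $(\deg w)x^{-1}$ plus terms of degree less than $-1$. For two
solutions of type $(II)$ the right-hand side would have degree $2m-n\geq0$, which
is impossible. For two solutions of type $(I)$ it has degree $n-2m-2\leq-2$, so
$\deg w=0$. This proves the uniqueness statements. If a solution is a series in
$x^{1/d}$ and $\zeta^d=1$, the substitution $x^{1/d}\mapsto\zeta x^{1/d}$ takes
it to a solution with the same type and constant term, that is, to itself. Hence
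its exponents are integers.

The roots $y_j\in\mathbb{K}$ of $F$ are distinct, and they are solutions by the
computation in Lemma~\ref{L:disc}. Relation \eqref{Recurrence} with $j=0$ gives
\[
\lambda=-\frac{ga_1}{a_0}=\sum_{j=1}^N\frac{g}{y_j}=-Nf-\sum_{j=1}^Ny_j'.
\]
The series $g/y_j$ has degree less than $m$ for type $(I)$ and leading term
$-f_0x^m$ for type $(II)$. So exactly $k$ roots are of type $(II)$, and taking
polynomial parts gives the first formula in \eqref{Cofactor}. The second holds
because the factor $z+q-y_j$ has degree $0$ in $x$ for type $(I)$ and degree
$m+1$ for type $(II)$. Finally, if $k=0$, then by Lemma~\ref{L:type} the only
root of $F$ is a polynomial. Being of type $(I)$, it equals $q+z_0$.
\end{proof}

\end{document}
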